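\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{hyperref}
\usepackage[all]{xy}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\newcommand{\C}{{\mathscr{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\VI}{{\mathrm{VI}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\fgmod}{\mbox{\textup{-mod}}}
\newcommand{\fdmod}{\mbox{\textup{-fdmod}}}

\title[A short proof of the Nakayama equivalence]{A short proof of the Nakayama equivalence in representation stability theory}
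\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan, Li and Xi proved that the Nakayama functor of a locally self-injective category identifies a Serre quotient of its finitely generated modules with its finite-dimensional modules, and applied this to $\FI_G$ and $\VI_q$. We give short, self-contained proofs of both results. The general theorem follows, over any field, by dualizing a presentation twice. In the application, one unitriangular matrix takes the place of the coinduction functor and the shift theorem.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{glx}, Gan, Li and Xi showed that, for a locally self-injective EI-category $\C$ subject to some finiteness conditions and a field of characteristic zero, the Nakayama functor $\nu$ induces an equivalence
\begin{equation} \label{general}
\C\fgmod/\Ker(\nu) \xrightarrow{\quad\sim\quad} \C\fdmod;
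\end{equation}
see \cite[Theorem 3.6]{glx}. Here $\C\fgmod$ and $\C\fdmod$ consist of the finitely generated and the finite-dimensional $\C$-modules. For the categories $\FI_G$ and $\VI_q$ they deduced an equivalence
\begin{equation} \label{special}
\C\fgmod/\C\fdmod \xrightarrow{\quad\sim\quad} \C\fdmod;
\end{equation}
see \cite[Theorem 4.2]{glx}. This settled a question of Nagpal \cite{nagpal} and extended a theorem of Sam and Snowden on $\FI$ \cite[Theorem 3.2.1]{ss}. The method has since been used for other categories; see \cite{dllx, gl3, zeng}.

The proof of \eqref{general} in \cite{glx} classifies the indecomposable projective and finite-dimensional injective modules, constructs finite injective resolutions, and argues by induction on their length. The passage to \eqref{special} then imports three substantial results. These are the noetherian property \cite{gl1}, the injectivity of projective modules, obtained in \cite{gl2} from the coinduction functor, and the existence of a nonzero map from each finitely generated infinite-dimensional module to a projective one. For $\VI_q$ the last of these rests on the shift theorem, the main result of \cite{nagpal}.

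Our aim is to prove both equivalences directly. We obtain \eqref{general} over an arbitrary field and without the EI condition, and we obtain \eqref{special} without quoting any result on $\FI_G$-modules or $\VI_q$-modules. Apart from elementary homological algebra, we use only Maschke's theorem and the construction of Serre quotients.

The argument has two steps. First, a two-term projective presentation shows that every finite-dimensional right module is reflexive, and \eqref{general} is a formal consequence. Second, let $\C$ be $\FI_G$ or $\VI_q$, let $X_m$ be the object of rank $m$, and let $P_S$ be the projective module represented by an object $S$. We prove that
\begin{equation} \label{formula}
\bigoplus_{S\subseteq X_m} \Hom_\C(V,P_S) \;\cong\; \Hom_\Bbbk\Big(\varinjlim_{n} V(n)_{H_n},\, \Bbbk\Big)
\end{equation}
for every module $V$, where $H_n$ is the group of automorphisms of $X_n$ fixing $X_m$ pointwise. It is enough to check this for representable $V$, where the map is the incidence matrix of a finite poset. In characteristic zero the right-hand side is exact in $V$, so each $P_S$ is injective. It also detects every element of $V(m)$ that survives in all degrees, and this determines $\Ker(\nu)$.

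Several ingredients come from earlier work. Dualizing a presentation twice is a classical device; see \cite{ab}. For $\FI$, the coinvariants in \eqref{formula} were studied by Church, Ellenberg and Farb \cite{cef}, and their limit is the functor $\alpha$ of Djament and Vespa \cite{dv}; see also \cite[Section 1]{djament}. Lemma \ref{orbits} and the proof of Lemma \ref{three}(3) are adapted from Gan and Li \cite{gl1}, and are included to keep the proof complete. Triangularity with respect to extension of partial injections is familiar from the rook monoid \cite{solomon}. Closest in spirit to our proof of injectivity is the work of Pol and Strickland \cite{ps} on categories of finite groups and surjections, among them the dual of $\VI_p$ for $p$ prime; they derive the injectivity of projectives from an exact colimit functor and internal duals. What we contribute is the direct verification of \eqref{formula}, uniform in $\FI_G$ and $\VI_q$, and its use to settle injectivity and the kernel together.

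Section \ref{preliminaries} sets up the Nakayama functor. We prove \eqref{general} in Section \ref{main result}, and \eqref{formula} and \eqref{special} in Section \ref{question}.

\section{Preliminaries} \label{preliminaries}

\subsection{Notations}
Let $\Bbbk$ be a field and put $D=\Hom_\Bbbk(-,\Bbbk)$. Let $\C$ be a small category, with morphism sets $\C(i,j)$. Left and right $\C$-modules are the covariant and contravariant functors from $\C$ to $\Bbbk$-vector spaces; modules are left modules unless we say otherwise. A module $V$ is \emph{finite-dimensional} if $\bigoplus_i V(i)$ is. The functor $D$ is a duality between $\C\fdmod$ and the category $\C^{\op}\fdmod$ of finite-dimensional right modules.

Write $P_i=\Bbbk\C(i,-)$ and $Q_j=\Bbbk\C(-,j)$ for the representable left and right modules, so that $P_i(j)=Q_j(i)$. For a left module $V$ and a right module $W$, define a right module $V^*$ and a left module $W^*$ by
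\begin{equation*}
V^*(i)=\Hom_\C(V,P_i), \qquad W^*(j)=\Hom_{\C^{\op}}(W,Q_j).
\end{equation*}
Both functors $(-)^*$ turn cokernels into kernels. Yoneda's lemma gives $P_i^*=Q_i$ and $Q_j^*=P_j$. For a left or right module $M$ there is the natural evaluation map
\begin{equation*}
\delta_M: M\to M^{**}, \qquad \delta_M(x)(\varphi)=\varphi(x).
\end{equation*}
It is an isomorphism when $M$ is a finite direct sum of representable modules. Moreover,
\begin{equation} \label{triangle}
(\delta_M)^*\circ\delta_{M^*}=\id_{M^*},
\end{equation}
because the left-hand side sends $\varphi$ to the map $x\mapsto\delta_M(x)(\varphi)=\varphi(x)$.

\subsection{Finiteness conditions and Nakayama functor}
In this subsection and in Section \ref{main result} we impose the following conditions, as in \cite{glx}.
\begin{itemize}
\item $\C$ is \emph{inwards finite} and \emph{hom-finite}: only finitely many morphisms end at any given object. Equivalently, each $Q_j$ is finite-dimensional.
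\item $\C$ is \emph{locally noetherian}: submodules of finitely generated left modules are finitely generated. Thus $\C\fgmod$ is abelian.
\end{itemize}

If $V$ is a quotient of a finite direct sum of modules $P_i$, then $V^*$ embeds in a finite direct sum of modules $Q_i$, so it is finite-dimensional. In the same way, if $W$ is a finite-dimensional right module, then $W^*$ embeds in a finite direct sum of modules $P_j$, so it is finitely generated. This justifies the next definition.

\begin{definition}
The \emph{Nakayama functor} and the \emph{inverse Nakayama functor} are
\begin{align*}
\nu &: \C\fgmod\to\C\fdmod, & \nu(V)&=D(V^*),\\
\nu^{-1} &: \C\fdmod\to\C\fgmod, & \nu^{-1}(U)&=(DU)^*.
\end{align*}
The category $\C$ is \emph{locally self-injective} if every $P_i$ is injective.
\end{definition}

These are the functors of \cite{glx}, since the category algebra of $\C$ is $\bigoplus_i P_i$ as a left module and $\bigoplus_j Q_j$ as a right module. If $\C$ is locally self-injective, then $V\mapsto V^*$ is exact. In that case $\nu$ is exact, and the modules $V\in\C\fgmod$ with $V^*=0$ form a Serre subcategory $\Ker(\nu)$.

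\section{Main result} \label{main result}

\subsection{Reflexivity of finite-dimensional modules}

\begin{proposition} \label{reflexive}
If $\C$ is locally self-injective, then $\delta_W$ is an isomorphism for every finite-dimensional right module $W$.
\end{proposition}

\begin{proof}
Since each $Q_j$ is finite-dimensional, there is an exact sequence $F_1\to F_0\to W\to 0$ in which $F_0$ and $F_1$ are finite direct sums of modules $Q_j$. Then $0\to W^*\to F_0^*\to F_1^*$ is exact. As $(-)^*$ is exact on left modules, both rows of the commutative diagram
\begin{equation*}
\xymatrix{
F_1 \ar[r] \ar[d]^{\delta_{F_1}} & F_0 \ar[r] \ar[d]^{\delta_{F_0}} & W \ar[r] \ar[d]^{\delta_W} & 0\\
F_1^{**} \ar[r] & F_0^{**} \ar[r] & W^{**} \ar[r] & 0
}
\end{equation*}
are exact. The first two vertical maps are isomorphisms, hence so is the third.
\end{proof}

\subsection{An equivalence of categories}
Let $\pi:\mathcal{A}\to\mathcal{A}/\mathcal{K}$ be the quotient of an abelian category by a Serre subcategory. We recall its basic properties from \cite[Section III.1]{gabriel}. The functor $\pi$ is the identity on objects, and it inverts every morphism whose kernel and cokernel lie in $\mathcal{K}$. Each morphism of $\mathcal{A}/\mathcal{K}$ is a composite of morphisms $\pi(f)$ and inverses of such morphisms. An exact functor vanishing on $\mathcal{K}$ factors uniquely through $\pi$.

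\begin{theorem} \label{main theorem}
Let $\Bbbk$ be any field, and let $\C$ be inwards finite, hom-finite, locally noetherian and locally self-injective. Then the functor
\begin{equation*}
\overline{\nu}:\C\fgmod/\Ker(\nu)\longrightarrow\C\fdmod
\end{equation*}
induced by $\nu$ is an equivalence, with quasi-inverse $\pi\circ\nu^{-1}$.
\end{theorem}

\begin{proof}
For $U\in\C\fdmod$, Proposition \ref{reflexive} gives natural isomorphisms
\begin{equation*}
\overline{\nu}\,\pi\,\nu^{-1}(U)=D\big((DU)^{**}\big)\cong DDU\cong U.
\end{equation*}
For $V\in\C\fgmod$, the map $\delta_{V^*}$ is an isomorphism by the same proposition, so $(\delta_V)^*$ is an isomorphism by \eqref{triangle}. By exactness of $(-)^*$, the kernel and cokernel of $\delta_V$ lie in $\Ker(\nu)$. Hence $\pi(\delta_V)$ is invertible, and
\begin{equation*}
\pi(V)\cong\pi(V^{**})\cong\pi\,\nu^{-1}\,\overline{\nu}\,\big(\pi(V)\big).
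\end{equation*}
This isomorphism is natural with respect to the morphisms $\pi(f)$, and therefore with respect to all morphisms of the quotient.
\end{proof}

\section{On the question of Nagpal} \label{question}

Let $G$ be a finite group and $\F_q$ a finite field. We regard $\FI_G$ as the category of finite free right $G$-sets and equivariant injections. (A morphism $(f,c)$ in the notation of \cite{glx} is the map $(x,g)\mapsto(f(x),c(x)g)$.) The category $\VI_q$ consists of the finite-dimensional $\F_q$-vector spaces and the linear injections. In either case we call the morphisms \emph{embeddings}.

Put $X_n=\{1,\dots,n\}\times G$ or $X_n=\F_q^n$, so that $X_0\subseteq X_1\subseteq\cdots$. Let $\C$ be the skeleton with objects $n\geqslant0$, where $\C(m,n)$ is the set of embeddings $X_m\to X_n$. It is inwards finite and hom-finite. The noetherian property is not assumed; we prove it below.

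A \emph{subobject} of $X_n$ is a $G$-stable subset or a subspace, and $S+S'$ denotes the union or the sum of two subobjects. Every subobject has a complement and is isomorphic to some $X_r$. The following two facts are immediate in both cases.
\begin{itemize}
\item[(a)] An isomorphism between two subobjects of $X_n$ extends to an automorphism of $X_n$. In particular, $\Aut(X_n)$ is transitive on $\C(m,n)$ for $m\leqslant n$.
\item[(b)] If isomorphisms $S\to R$ and $S'\to R'$ between subobjects of $X_n$ restrict to the same isomorphism $S\cap S'\to R\cap R'$, then they glue to an isomorphism $S+S'\to R+R'$.
\end{itemize}

Fix $m\geqslant 0$. For $n\geqslant m$, let $H_n\subseteq\Aut(X_n)$ be the pointwise stabilizer of $X_m$. By (a), each element of $H_n$ extends to an element of $H_{n+1}$. So for any module $V$ the inclusions $X_n\subseteq X_{n+1}$ induce maps between the spaces of coinvariants $V(n)_{H_n}$, and we set
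\begin{equation*}
T_m(V)=\varinjlim_{n\geqslant m} V(n)_{H_n}.
\end{equation*}
The functor $T_m$ preserves direct sums and cokernels.

Let $\Pi_j$ be the finite set of pairs $(S,u)$, where $S$ is a subobject of $X_m$ and $u:S\to X_j$ is an embedding. Order it by extension of maps. To $f\in\C(j,n)$ with $n\geqslant m$ we attach the pair $\tr f\in\Pi_j$ formed by $X_m\cap f(X_j)$ and the restriction of $f^{-1}$ to it. Thus
\begin{equation} \label{trace}
(S,u)\leqslant\tr f \quad\Longleftrightarrow\quad f\circ u \text{ is the inclusion of $S$ in $X_n$}.
\end{equation}

\begin{lemma} \label{orbits}
The map $\tr$ induces injections $P_j(n)_{H_n}\to\Bbbk\Pi_j$ for $n\geqslant m$, and in the limit an isomorphism $T_m(P_j)\cong\Bbbk\Pi_j$.
\end{lemma}

\begin{proof}
The space $P_j(n)_{H_n}$ has as a basis the $H_n$-orbits on $\C(j,n)$. By \eqref{trace}, $\tr f$ is unchanged when $f$ is followed by an element of $H_n$ or by the inclusion $X_n\subseteq X_{n+1}$.

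Suppose that $\tr f=\tr f'=(S,u)$. Then $f(X_j)$ and $f'(X_j)$ both meet $X_m$ in $S$, and the isomorphism $f'f^{-1}$ between them is the identity on $S$. By (b) it glues with the identity of $X_m$, and by (a) the result extends to some $h\in H_n$. Then $hf=f'$, which proves injectivity.

Given $(S,u)\in\Pi_j$ and $n\geqslant m+j$, let $f$ be $u^{-1}$ on $u(S)$, and let it embed a complement of $u(S)$ in $X_j$ into a complement of $X_m$ in $X_n$. Then $\tr f=(S,u)$, which proves surjectivity in the limit.
\end{proof}

For a subobject $S$ of $X_m$, let $P_S$ be the module whose value at $n$ has as a basis the embeddings $S\to X_n$. It is isomorphic to some $P_r$, and $P_{X_m}=P_m$. The coefficient of the inclusion $S\subseteq X_n$ is a linear form on $P_S(n)$. These forms are $H_n$-invariant and compatible as $n$ grows, so they define a linear form $\varepsilon_S$ on $T_m(P_S)$.

\begin{proposition} \label{key}
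Over any field, and for every module $V$, the natural map
\begin{equation*}
\theta_V:\bigoplus_{S\subseteq X_m}\Hom_\C(V,P_S)\longrightarrow DT_m(V),\qquad (\varphi_S)_S\mapsto\sum_S\varepsilon_S\circ T_m(\varphi_S),
\end{equation*}
is an isomorphism.
\end{proposition}

\begin{proof}
As functors of $V$, both sides turn direct sums into products and cokernels into kernels. Every module is the cokernel of a map between direct sums of modules $P_j$, so we may assume $V=P_j$.

By Yoneda's lemma the source then has basis $\Pi_j$, the pair $(S,u)$ standing for the homomorphism $P_j\to P_S$, $f\mapsto f\circ u$. By Lemma \ref{orbits} the target is the space of functions on $\Pi_j$. By \eqref{trace}, the function $\theta_V(S,u)$ takes the value $1$ at $t\in\Pi_j$ if $(S,u)\leqslant t$, and $0$ otherwise. Listing $\Pi_j$ in an order that refines $\leqslant$ makes the matrix of $\theta_V$ unitriangular.
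\end{proof}

We can now read off everything needed to apply Theorem \ref{main theorem}.

\begin{lemma} \label{three}
Assume that $\Bbbk$ has characteristic zero.
\begin{enumerate}
\item $\C$ is locally self-injective.
\item A finitely generated module $V$ satisfies $V^*=0$ if and only if it is finite-dimensional.
\item $\C$ is locally noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite group $H$, averaging shows that the natural map $M^H\to M_H$ is bijective for every $\Bbbk H$-module $M$, and that $M\mapsto M_H$ is exact.

(1) Direct limits are exact, so $DT_m$ is exact. By Proposition \ref{key}, the functor $\Hom_\C(-,P_m)$ is a direct summand of $DT_m$, so it is exact too.

(2) By Proposition \ref{key}, we have $V^*=0$ if and only if $T_m(V)=0$ for all $m$. This certainly holds if $V$ is finite-dimensional. Conversely, suppose it holds, and let $v\in V(m)$. The image $v_n\in V(n)$ of $v$ under the inclusion is fixed by $H_n$, and its class in $V(n)_{H_n}$ vanishes for large $n$. Hence $v_n=0$ for large $n$. By (a), every morphism $m\to n$ then kills $v$, so $v$ generates a finite-dimensional submodule. Since $V$ is a finite sum of such submodules, it is finite-dimensional.

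(3) Finite direct sums and quotients of noetherian modules are noetherian, so it suffices to show that any submodule $U$ of $P_m$ is finitely generated. By Lemma \ref{orbits} and exactness of coinvariants, the spaces $U(n)_{H_n}$ for $n\geqslant m$ form an increasing chain of subspaces of the finite-dimensional space $\Bbbk\Pi_m$. Choose $N\geqslant m$ from which the chain is constant, and let $U'$ be the submodule generated by $U(0),\dots,U(N)$. It is finitely generated and agrees with $U$ in degrees at most $N$. For $n>N$ we have, inside $\Bbbk\Pi_m$,
\begin{equation*}
U'(n)_{H_n}\supseteq U'(N)_{H_N}=U(N)_{H_N}=U(n)_{H_n}.
\end{equation*}
Therefore $M=U(n)/U'(n)$ satisfies $M^{H_n}\cong M_{H_n}=0$. On the other hand, by Maschke's theorem $M$ is a quotient of the $\Aut(X_n)$-module $P_m(n)$. By (a), the latter is generated by an $H_n$-fixed vector, namely the inclusion $X_m\subseteq X_n$. So $M=0$, and $U=U'$.
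\end{proof}

\begin{theorem} \label{fig and vi}
Let $\C$ be a skeleton of $\FI_G$ or $\VI_q$, and let $\Bbbk$ have characteristic zero. Then $\nu$ induces an equivalence
\begin{equation*}
\C\fgmod/\C\fdmod\xrightarrow{\quad\sim\quad}\C\fdmod.
\end{equation*}
\end{theorem}

\begin{proof}
Theorem \ref{main theorem} applies by parts (1) and (3) of Lemma \ref{three}, and $\Ker(\nu)=\C\fdmod$ by part (2).
\end{proof}

\begin{remark}
The characteristic of $\Bbbk$ enters only through Lemma \ref{three}, and there it cannot be dropped: in positive characteristic the $\FI$-module $P_0$ is not injective \cite[Section 3]{gl2}.
\end{remark}

\end{document}
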